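\documentclass[twoside,reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{lab}[prop]{}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\ol}{\overline}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title
  [A short proof of Hilbert's theorem]
  {A short proof of\\Hilbert's theorem on ternary quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11E25, secondary 11E20, 12D15}


\begin{abstract}
By a theorem of Hilbert, three squares of quadratic forms suffice to
represent any nonnegative real quartic form in three variables. We
prove this in about two pages, by applying the second derivative test
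to a nearest sum of three squares. The remaining ingredients are
linear algebra and compactness. The proof takes place entirely over
the reals, and it needs neither genericity assumptions nor the
implicit function theorem. As a complement we give short elementary
proofs that the number of inequivalent representations is $8$ for a
nonsingular positive form, and $4$ for a generic nonnegative form
with a real zero.
\end{abstract}

\maketitle


\section*{Introduction}

Hilbert's paper \cite{H} of 1888 determines the degrees and numbers of
variables for which all nonnegative real forms are sums of squares.
The most delicate of the affirmative cases is that of ternary
quartics. Here Hilbert showed that every nonnegative form can be
written
$$f\>=\>p_1^2+p_2^2+p_3^2$$
with real quadratic forms $p_1$, $p_2$, $p_3$. Our purpose is to give
a proof of this statement that is both elementary and short.

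If one does not insist on three squares, elementary arguments are
available, see Choi and Lam \cite{CL}, Pfister \cite{Pf}, or Grinshpan
and Woerdeman \cite{GW}. The proofs of the full theorem that we know
of are of three kinds.
\begin{itemize}
\item[(1)]
Hilbert shows that the map $(p_1,p_2,p_3)\mapsto\sum_jp_j^2$ is a
submersion over the nonsingular positive forms, and that these forms
make up a connected set. The first step rests on Noether's $AF+BG$
theorem, the second on a codimension count for the singular forms.
Detailed accounts are due to Rudin \cite{Ru} and Swan \cite{Sw}. The
method was extended to varieties of minimal degree in \cite{BPSV}.
\item[(2)]
Powers, Reznick, Scheiderer and Sottile \cite{PRSS} obtain the
representations from $2$-torsion points on the Jacobian of the curve
$f=0$, and find that there are eight of them if the curve is
nonsingular. Singular curves are treated in \cite{Sch}.
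\item[(3)]
Pfister and Scheiderer \cite{PS} start from a form with a real zero
and continue its representations along a line segment. Their tools are
elementary, but long eliminations are needed to avoid the points where
the implicit function theorem fails. One step relied on a computer,
and was later replaced by a hand calculation \cite{PS2}.
\end{itemize}
Much of the work in (1) and (3) goes into staying away from the
critical points of the sum of squares map. We make no attempt to avoid
them, and look at second derivatives instead. The argument runs as
follows:
\begin{itemize}
\item[(a)]
The sums of three squares form a closed set. If the theorem were
false, some form $f$ outside this set would have a nearest point
$\sum_jp_j^2$ in it that is positive definite.
\item[(b)]
The first derivative of the distance yields a linear functional
$\lambda\ne0$ on quartics that kills all multiples of the $p_j$.
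Counting dimensions, we get a nontrivial relation $\sum_ja_jp_j=0$
with \emph{linear} forms $a_j$.
\item[(c)]
For every such relation there is a positive definite quadratic form
$q$ such that $q\sum_ja_j^2$ lies in the ideal $(p_1,p_2,p_3)$.
\item[(d)]
By (c), the second derivative test forces $\lambda$ to kill all
multiples of the $a_j$ as well. This leads to $\lambda=0$, a
contradiction.
\end{itemize}

The idea of inserting syzygies into the second order condition is not
ours. Legat, Yuan and Parrilo \cite{LYP} used it for univariate
polynomials, and Blekherman, Sinn, Velasco and Zhang \cite{BSVZ}
developed it for projective varieties. The latter paper is the closest
to the present one. It treats Hilbert's theorem as known, and shows
among other things that for ternary quartics there are no spurious
second order stationary points over the interior of the cone of sums
of squares (Theorem~1.3 there). Once Hilbert's theorem is granted,
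this contains our Proposition \ref{key}. Nearest points were also used
by Blekherman, Dunbar and Sinn \cite{BDS} to bound the number of
squares for ternary forms of higher degree. The recent preprint
\cite{Z} carries this further, quoting Hilbert for quartics. What we
contribute is the direct argument (b)--(d). It presupposes nothing
about sums of squares, and therefore yields Hilbert's theorem itself.

The paper is arranged as follows. Section~\ref{sec:syz} contains the
algebra needed for (b) and (c), and Section~\ref{sec:near} finishes
the proof of Hilbert's theorem. These two sections use only linear
algebra, the existence of minima on compact sets, and the fact that a
real cubic has a real root. The rest of the paper recovers the counts
of representations obtained in \cite{PS}. Forms with a real zero are
treated in Section~\ref{sec:zero}, positive forms in
Section~\ref{sec:nozero}, and the result is stated in
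Section~\ref{sec:summ}. None of our proofs depends on the papers just
cited.


\section{Linear syzygies}\label{sec:syz}

\begin{lab}
Let $V_d$ be the space of forms of degree $d$ in $\R[x,y,z]$. For
$d=1,2,3,4$ its dimension is $3$, $6$, $10$, $15$. A form is
\emph{psd} if it is nonnegative on $\R^3$, and \emph{positive
definite} if it is positive outside the origin. Zeros of forms are
always understood to be nontrivial, and a zero of a triple of forms is
a common zero of its entries. For triples $p$, $h$ of forms we write
$$p\cdot h\>=\>p_1h_1+p_2h_2+p_3h_3,\qquad\sigma(p)\>=\>p\cdot p.$$
These expressions do not change when the same real orthogonal matrix
is applied to $p$ and $h$. Given $p\in V_2^3$, put
$$(p)_d\>=\>\{p\cdot h:h\in V_{d-2}^3\}\>\subset\>V_d.$$
A \emph{linear syzygy} of $p$ is a triple $0\ne a\in V_1^3$ with
$a\cdot p=0$.
\end{lab}

\begin{lem}\label{exsyz}
Let $p\in V_2^3$ have no real zero, and let $\lambda\ne0$ be a linear
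functional on $V_4$ that vanishes on $(p)_4$. Then the space
$$K\>=\>\{l\in V_1:\lambda(lu)=0\text{ for all }u\in V_3\}$$
has dimension at most one, and $p$ has a linear syzygy.
\end{lem}

\begin{proof}
If $\dim K\ge2$, choose coordinates with $x,y\in K$. Then
$\lambda(g)=g(0,0,1)\,\lambda(z^4)$ for all $g\in V_4$. Taking
$g=\sigma(p)$ we get $\lambda(z^4)=0$, hence $\lambda=0$. So
$\dim K\le1$.

The functionals $u\mapsto\lambda(lu)$ on $V_3$, for $l\in V_1$, thus
form a space of dimension $3-\dim K\ge2$. All of them vanish on
$(p)_3$, so $\dim\,(p)_3\le10-2=8$. Since $\dim V_1^3=9$, the map
$a\mapsto a\cdot p$ from $V_1^3$ to $(p)_3$ is not injective.
\end{proof}

The next lemma is the ternary case of a classical result of Finsler
\cite{Fi} and Calabi \cite{Ca}.

\begin{lem}\label{pencil}
If $q_1,q_2\in V_2$ have no common real zero, some linear combination
of them is positive definite.
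\end{lem}

\begin{proof}
The binary cubic $\det(sq_1+tq_2)$ has a real zero. After an
invertible linear change of the pair $(q_1,q_2)$ and a change of
coordinates, we may therefore assume that $q_2$ is one of $0$, $x^2$,
$x^2+y^2$, $xy$. Then $q_1(0,0,1)\ne0$. Changing the sign of $q_1$ if
necessary and completing the square, we get $q_1=z^2+r(x,y)$. By
hypothesis, $r$ is positive at every zero of $q_2$ in $\R^2$. In the
first three cases it follows that $q_1+cq_2$ is positive definite for
large $c$. In the last case $r=\alpha x^2+\beta xy+\gamma y^2$ with
$\alpha,\gamma>0$, and we take $q_1-\beta q_2$.
\end{proof}

\begin{lem}\label{syz}
Let $p\in V_2^3$ have no real zero, and let $a$ be a linear syzygy
of~$p$.
\begin{itemize}
\item[(a)]
After applying a suitable orthogonal matrix to both $a$ and $p$,
either $p_1=0$, or else $a_3=0$ and $(p_1,p_2)=(la_2,-la_1)$ with
$l\in V_1$.
\item[(b)]
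There is a positive definite $q\in V_2$ with $q\,\sigma(a)\in(p)_4$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By an orthogonal transformation we can arrange that
$a_1,\dots,a_r$ are linearly independent and the other $a_j$ vanish.
If $r=1$ then $p_1=0$. If $r=2$ then $a_1p_1=-a_2p_2$, which gives the
second alternative.

Suppose $r=3$, and choose coordinates with $a=(x,y,z)$. Reading
$xp_1+yp_2+zp_3=0$ modulo $z$, we find $b_1,b_2,b_3\in V_1$ with
$p_1=yb_3-zb_2$ and $p_2=zb_1-xb_3$. It follows that $p_3=xb_2-yb_1$.
Thus $p(v)$ is the cross product $v\times b(v)$, for all $v\in\R^3$.
The linear map $b\colon\R^3\to\R^3$ has a real eigenvector, and this
is a real zero of $p$. So $r=3$ does not occur.

(b) By Lemma \ref{pencil} it is enough to find $q_1,q_2\in V_2$
without common real zero such that $q_1\sigma(a)$ and $q_2\sigma(a)$
lie in $(p)_4$. In the first case of (a) take $p_2$ and $p_3$. In the
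second take $l^2$ and $p_3$, noting that $l^2\sigma(a)=p_1^2+p_2^2$.
\end{proof}


\section{The nearest sum of three squares}\label{sec:near}

\begin{lab}\label{closed}
Fix inner products $\langle\,,\rangle$ on $V_2$ and $V_4$, and give
$V_2^3$ the inner product $\sum_j\langle h_j,k_j\rangle$. On the unit
sphere of $V_2^3$ the function $\|\sigma(p)\|$ has a minimum $c>0$.
Hence
\begin{equation}\label{proper}
\|\sigma(p)\|\>\ge\>c\,\|p\|^2\qquad(p\in V_2^3).
\end{equation}
So a sequence of triples whose images under $\sigma$ converge has a
convergent subsequence. In particular, the set $S=\sigma(V_2^3)$ of
sums of three squares is closed in $V_4$, and every quartic form has
a nearest point in $S$.
\end{lab}

\begin{prop}\label{key}
Let $f\in V_4$, and let $\sigma(p)$ be a point of $S$ nearest to $f$.
If $\sigma(p)$ is positive definite, then $f=\sigma(p)$.
\end{prop}

\begin{proof}
Define a linear functional on $V_4$ and a symmetric bilinear form on
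$V_2^3$ by
$$\lambda(g)=\langle\sigma(p)-f,\,g\rangle,\qquad
H(h,k)=\lambda(h\cdot k)+2\langle p\cdot h,\,p\cdot k\rangle.$$
For $h\in V_2^3$ and $t\in\R$ we have
$\sigma(p+th)=\sigma(p)+2t\,p\cdot h+t^2\,h\cdot h$, and so
$$\|\sigma(p+th)-f\|^2\>=\>\|\sigma(p)-f\|^2+4t\,\lambda(p\cdot h)
+2t^2H(h,h)+O(t^3).$$
This function is minimal at $t=0$. Therefore $\lambda$ vanishes on
$(p)_4$, and $H$ is positive semidefinite. Assume $f\ne\sigma(p)$.
Then $\lambda\ne0$. Since $p$ has no real zero, Lemma \ref{exsyz}
applies. Let $K$ be the space defined there. We claim:
\begin{equation}\label{claim}
\text{The entries of every linear syzygy $a$ of $p$ lie in $K$.}
\end{equation}
Indeed, choose $q$ as in Lemma \ref{syz}(b), and write
$q=l_1^2+l_2^2+l_3^2$ with a basis $l_1,l_2,l_3$ of $V_1$. Since
$p\cdot(l_ia)=0$, we have
$$\sum_{i=1}^3H(l_ia,\,l_ia)\>=\>\lambda\bigl(q\,\sigma(a)\bigr)
\>=\>0.$$
All three terms are nonnegative, so they vanish. The Cauchy--Schwarz
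inequality now gives $H(l_ia,k)=0$ for every $k\in V_2^3$. This says
$\lambda(a_jl_iu)=0$ for all $i$, $j$ and all $u\in V_2$. The products
$l_iu$ span $V_3$, and \eqref{claim} follows.

By Lemma \ref{exsyz} there exists a linear syzygy $a$, and
$\dim K\le1$. So \eqref{claim} shows $a=le$ with $0\ne l\in V_1$ and
a constant vector $0\ne e\in\R^3$. But then $e\cdot p=0$, and $xe$,
$ye$, $ze$ are linear syzygies too. By \eqref{claim} we get
$x,y,z\in K$, contradicting $\dim K\le1$.
\end{proof}

\begin{thm}[Hilbert]\label{hilbert}
Every psd form $f\in V_4$ is a sum of three squares of real quadratic
forms.
\end{thm}

\begin{proof}
Put $f^{(0)}=x^4+y^4+z^4$ and $f^{(t)}=(1-t)f^{(0)}+tf$. Since $S$ is
closed and contains $f^{(0)}$, there is a largest $s\in[0,1]$ with
$f^{(s)}\in S$. Suppose $s<1$. Then $f^{(s)}$ is positive definite.
For $s<t\le1$ let $g^{(t)}$ be a point of $S$ nearest to $f^{(t)}$.
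From
$$\|g^{(t)}-f^{(t)}\|\>\le\>\|f^{(s)}-f^{(t)}\|$$
we see that $g^{(t)}\to f^{(s)}$ as $t\to s$. The positive definite
forms are an open set, so $g^{(t)}$ is positive definite for $t$ close
to $s$. For such $t$, Proposition \ref{key} gives
$f^{(t)}=g^{(t)}\in S$, against the choice of $s$. Hence $s=1$, which
means $f\in S$.
\end{proof}


\section{Counting representations, I: Case of a real zero}
\label{sec:zero}

The proof of Hilbert's theorem is complete, and we turn to the number
of representations.

\begin{lab}
A \emph{representation} of $f\in V_4$ is a triple $p\in V_2^3$ with
$\sigma(p)=f$. Two triples are \emph{equivalent} if a real orthogonal
matrix carries one to the other. Let $N(f)$ be the number of
equivalence classes of representations of $f$.
\end{lab}

The following lemma is a case of \cite[Cor.~1.2]{PS}. In place of the
Dedekind domains used there, we pair off roots as in the
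Fej\'er--Riesz theorem.

\begin{lem}\label{sixteen}
Let $D\in\R[x,y]$ be a square-free psd form of degree $6$ that is not
divisible by $x^2+y^2$. Then exactly $16$ pairs $(\xi,\eta)$ of real
binary forms, of degrees $2$ and $3$, satisfy
\begin{equation}\label{norm}
\eta^2+(x^2+y^2)\,\xi^2\>=\>D.
\end{equation}
\end{lem}

\begin{proof}
We restrict all forms to the unit circle and put $\zeta=x+iy$. For
$G=\sum_{k=0}^6c_k\zeta^k\in\C[\zeta]$ let
$G^*=\sum_k\ol c_{6-k}\zeta^k$, so $G^*=\zeta^6\,\ol G$ on the circle.
The real forms of degree $3$, resp.\ $2$, restrict to the real-valued
linear combinations of $\zeta^{\pm1},\zeta^{\pm3}$, resp.\ of
$1,\zeta^{\pm2}$. Hence $G=\zeta^3(\eta+i\xi)$ defines a bijection
from the pairs $(\xi,\eta)$ to the polynomials $G$ of degree $\le6$
with
\begin{equation}\label{sym}
G^*(\zeta)\>=\>G(-\zeta).
\end{equation}
Write $D=\sum_kd_k(x+iy)^k(x-iy)^{6-k}$, where $d_{6-k}=\ol d_k$, and
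let $E=\sum_kd_k\zeta^{2k}$. Equation \eqref{norm} says $|G|^2=D$ on
the circle, or equivalently $G(\zeta)G(-\zeta)=E(\zeta)$.

By hypothesis $d_0d_6\ne0$, and $E$ has $12$ distinct roots. None lies
on the circle, since a square-free psd binary form has no real zero.
So the roots fall into three quadruples
$\{\pm\alpha,\,\pm1/\ol\alpha\}$. A solution $G$ vanishes at exactly
one root from each pair $\pm\alpha$, and by \eqref{sym} its set of
roots is stable under $\alpha\mapsto-1/\ol\alpha$. This leaves two
choices in each quadruple, hence $8$ possible sets of roots.

Let $G_0$ be the monic sextic with one of these sets of roots. Then
$G_0^*(\zeta)=cG_0(-\zeta)$ with $|c|=|G_0(0)|=1$. So $G_0G_0^*$ is a
constant multiple of $E$, and $|G_0|^2$ is a positive constant
multiple of $D$ on the circle. For $G=\mu G_0$, condition \eqref{sym}
reads $\mu=c\ol\mu$ and confines $\mu\in\C$ to a real line through
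$0$, while $|G|^2=D$ prescribes $|\mu|>0$. Thus each of the $8$ sets
gives exactly two solutions.
\end{proof}

A psd quartic that vanishes at $(0,0,1)$ has degree at most two in
$z$. The reduction of this case to \eqref{norm} is taken from
\cite{Pf} and \cite{PS}.

\begin{prop}\label{four}
Let $f=f_2z^2+f_3z+f_4$ be psd, with $f_j\in\R[x,y]$ a form of degree
$j$. If $f_2$ is not a square, $f_2\nmid f_3$, and $D=4f_2f_4-f_3^2$
is square-free, then $N(f)=4$.
\end{prop}

\begin{proof}
The forms $f_2$ and $D$ are psd, and we may assume $f_2=x^2+y^2$. Any
representation vanishes at $(0,0,1)$, so it has the shape
$(xe+ye')z+w$ with $e,e'\in\R^3$ and a triple $w$ of binary quadratic
forms. The coefficient of $z^2$ in $f$ shows that $e$, $e'$ are
orthonormal. Hence each class contains a triple
$$(xz+w_1,\>yz+w_2,\>w_3),$$
which is unique up to the sign of $w_3$. Such a triple represents $f$
if and only if $2(xw_1+yw_2)=f_3$ and $\sigma(w)=f_4$. Put $\xi=2w_3$
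and $\eta=2(xw_2-yw_1)$. The first condition becomes
$$2(x-iy)(w_1+iw_2)\>=\>f_3+i\eta.$$
Multiplying this by its conjugate, we see that the second condition
then becomes \eqref{norm}. So these representations correspond
bijectively to the solutions of \eqref{norm} for which $x-iy$ divides
$f_3+i\eta$.

For any solution of \eqref{norm}, $f_2$ divides
$(f_3+i\eta)(f_3-i\eta)$. So $x-iy$ divides one of the two factors,
and only one, since $f_2\nmid f_3$. Therefore exactly one of
$(\xi,\pm\eta)$ qualifies, which leaves $8$ of the $16$ solutions. As
$D$ is not a square we always have $\xi\ne0$, and identifying $\xi$
with $-\xi$ gives $4$ classes.
\end{proof}


\section{Counting representations, II: Case of a positive form}
\label{sec:nozero}

Here we return to Hilbert's deformation method. The lemmas of
Section~\ref{sec:syz} take over the role of the algebraic geometry.

\begin{lab}\label{dfnz}
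Let $Z\subset V_4$ consist of all forms
\begin{equation}\label{special}
q_1^2+q_2^2\qquad\text{or}\qquad q^2+l^2(a_1^2+a_2^2)
\end{equation}
with $q,q_1,q_2\in V_2$ and $l,a_1,a_2\in V_1$. Every form in $Z$ is
\emph{singular}, meaning that its gradient has a complex zero. Indeed,
any common zero of $q_1$ and $q_2$, resp.\ of $q$ and $l$, is one.
Let $U$ be the set of positive definite quartics outside $Z$. It
contains all nonsingular positive definite quartics, in particular
$f^{(0)}=x^4+y^4+z^4$.

Let $p$ be a representation of some $f\in U$. By Lemma \ref{syz}(a),
$p$ has no linear syzygy. So its entries are linearly independent, and
$(p)_4=V_4$ by Lemma \ref{exsyz}.
\end{lab}

\begin{lem}\label{locconst}
If $f\in U$, then $N(g)=N(f)<\infty$ for all $g\in V_4$ close to $f$.
\end{lem}

\begin{proof}
Let $\sigma(p)=f$. By \ref{dfnz} the derivative $h\mapsto2\,p\cdot h$
of $\sigma$ at $p$ is surjective, so its kernel has dimension
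$18-15=3$. The triples $Ap$, with $A$ a real skew-symmetric matrix,
lie in the kernel, and they exhaust it since the $p_j$ are linearly
independent. Let $T$ be the orthogonal complement of the kernel. Then
$p\in T$. By the inverse function theorem, for all small $\epsilon>0$
the set $\{p'\in T:\|p'-p\|<\epsilon\}$ is mapped by $\sigma$
bijectively onto a neighborhood of $f$.

Let $\Omega(p)$ be the open set of all triples that are equivalent to
one at distance $<\epsilon$ from $p$. In any class contained in
$\Omega(p)$, choose a member $p'$ nearest to $p$. For skew-symmetric
$A$ the function $\langle e^{tA}p',p\rangle$ is maximal at $t=0$, so
$\langle p',Ap\rangle=-\langle Ap',p\rangle=0$. Thus $p'\in T$. It
follows that every $g$ close to $f$, including $f$ itself, has exactly
one class of representations in $\Omega(p)$.

By \eqref{proper} the set $\sigma^{-1}(f)$ is compact, so it consists
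of finitely many classes. Choose one $p$ in each, and take $\epsilon$
so small that the corresponding sets $\Omega(p)$ are disjoint. For $g$
close to $f$, every representation of $g$ lies in one of them.
Otherwise \ref{closed} would produce a representation of $f$ outside
their union. Hence $N(g)=N(f)$.
\end{proof}

We need the value of $N$ at one point of $U$. The following example
goes back to Powers and Reznick \cite{PR}.

\begin{lem}\label{fermat}
$N(x^4+y^4+z^4)=8$.
\end{lem}

\begin{proof}
For a complex binary form $u$ write $|u|^2=u\ol u$, where the bar
conjugates the coefficients. Comparing the coefficients of $z^4$,
$z^3$ and $z^2$, we see that every representation is equivalent to one
with
$$p_1=z^2-\tfrac12|v|^2,\qquad p_2+ip_3=vz+u,$$
where $v,u\in\C[x,y]$ are forms of degrees $1$ and $2$. The remaining
conditions are
$$\ol vu+v\ol u=0,\qquad|u|^2+\tfrac14|v|^4=x^4+y^4.$$
The class determines the pair $(v,u)$ up to conjugation and up to a
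common factor of modulus one. We have $x^4+y^4=Q_+Q_-$ with
$Q_\pm=x^2\pm\sqrt2\,xy+y^2$.

\emph{Case 1: $v=0$.} Then $u$ contains one complex linear factor of
$Q_+$ and one of $Q_-$. Up to conjugation there are two choices. So we
get two classes, given by $u=x^2+iy^2$ and $u=x^2-y^2+i\sqrt2\,xy$.

\emph{Case 2: $v\ne0$ is proportional to $\ol v$.} We may take
$v=\sqrt2\,m$ with $m$ real. Then $u=ir$ with $r$ real, and
$|m^2+ir|^2=x^4+y^4$. By Case~1, $m^2$ equals $\alpha x^2+\beta y^2$
or $\alpha(x^2-y^2)+\beta\sqrt2\,xy$, where $\alpha^2+\beta^2=1$. The
latter form is indefinite, so $m^2=x^2$ or $m^2=y^2$. We get two
classes, given by $(v,u)=(\sqrt2\,x,\,iy^2)$ and $(\sqrt2\,y,\,ix^2)$.

\emph{Case 3: $v$ and $\ol v$ are linearly independent.} The first
condition means $u=ivm$ with a real linear form $m$, and the second
becomes $|v|^2\bigl(m^2+\frac14|v|^2\bigr)=Q_+Q_-$. So
$|v|^2=2cQ_\pm$ with $c>0$, and
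$$2c\,m^2\>=\>Q_\mp-c^2Q_\pm\>=\>(1-c^2)(x^2+y^2)\mp
\sqrt2\,(1+c^2)\,xy.$$
The right hand side is a square if and only if
$2(1-c^2)=\sqrt2\,(1+c^2)$, that is, $c=\sqrt2-1$. For each of
$Q_\pm$ this determines $v$ up to conjugation and a factor of modulus
one, and $m\ne0$ up to sign. Fixing $v$ uses up the equivalence, so
the two signs of $m$ give different classes. We get four classes.
\end{proof}

\begin{prop}\label{eight}
The set $Z$ lies in the zero set of a nonzero polynomial on $V_4$, and
$N(f)=8$ for every $f\in U$.
\end{prop}

\begin{proof}
In the second expression of \eqref{special} we may assume that one
coefficient of $l$ is $1$ and, after rotating $(a_1,a_2)$, that $a_2$
does not involve $x$. This leaves $6+2+5=13$ parameters, while the
first expression has $12$. Hence
$$Z'\>=\>\{f^{(0)}+s(g-f^{(0)}):g\in Z,\ s\in\R\}\>\supset\>Z$$
is covered by the images of four polynomial maps
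$\R^{14}\to V_4\cong\R^{15}$. Any $15$ polynomials in $14$ variables
are algebraically dependent. So some polynomial $\Psi\ne0$ on $V_4$
vanishes on $Z'$.

Let $g$ be positive definite with $\Psi(g)\ne0$. As $f^{(0)}\notin Z$
and $g\notin Z'$, the segment from $f^{(0)}$ to $g$ lies in $U$. By
Lemma \ref{locconst}, $N$ is constant on it, and so $N(g)=8$ by Lemma
\ref{fermat}. Every $f\in U$ is a limit of such forms $g$. Using Lemma
\ref{locconst} once more, we get $N(f)=8$.
\end{proof}


\section{Summary and complements}\label{sec:summ}

Theorem \ref{hilbert} and Propositions \ref{four} and \ref{eight}
combine to the following statement.

\begin{thm}
Every psd ternary quartic $f$ is a sum of three squares of real
quadratic forms. Moreover:
\begin{itemize}
\item[(a)]
If $f=f_2z^2+f_3z+f_4$, where $f_2$ is not a square, $f_2\nmid f_3$
and $4f_2f_4-f_3^2$ is square-free, there are exactly $4$ classes of
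representations.
\item[(b)]
If $f$ is positive definite and not of the shape \eqref{special},
there are exactly $8$ classes of representations. This applies to
generic positive definite forms, and to all nonsingular ones.
\qed
\end{itemize}
\end{thm}

\begin{rem}
The numbers $4$ and $8$ are known from \cite{Sch} and \cite{PRSS}, and
were first obtained by elementary means in \cite{PS}. The hypotheses
of (a) are those of \cite{PS}. Part (b) includes every form that is
sufficiently generic in the sense of \cite[Sect.~9]{PS}. To see this,
let $f=z^4+f_2z^2+f_3z+f_4$ lie in $Z$. Then $f$ has a representation
with a complex zero, and we can bring it into the shape
$(z^2+\frac\xi2,\,v_2z+w_2,\,v_3z+w_3)$ with binary forms $\xi$, $v_j$,
$w_j$. At the zero we have $(x,y)\ne(0,0)$, $\xi=-2z^2$ and
$w_j=-zv_j$. So both $\eta=2(v_2w_3-v_3w_2)$ and
$$3\xi^2-2f_2\xi-4f_4\>=\>-2\xi(v_2^2+v_3^2)-4(w_2^2+w_3^2)$$
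vanish there. A common factor of these two binary forms is just what
the genericity conditions rule out in Sections 6 and~8 of \cite{PS}.
\end{rem}


\end{document}
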